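# Airy Functions on Compact Lie Algebras by Averaging

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fernandez and Varadarajan proved that an invariant polynomial on the Lie algebra of a connected compact Lie group inherits the Airy property from its restriction to a Cartan subalgebra, and they related the two Airy functions by a differential operator. Here the first statement is deduced in a few lines from the Weyl integration formula. The second is deduced from the radial part of the Laplacian and the Hermite expansion, and it yields the converse of the first. Their sufficient criterion for the Airy property also receives a short proof, under a weaker hypothesis which shows that the property is generic.

## 1. Introduction

Airy's integral [A] is the Fourier transform of $e^{iy^3/3}$. Kontsevich [K], in his work on the moduli of curves, replaced $y$ by a hermitian matrix $Y$ and $y^3$ by $\operatorname{tr}Y^3$. Fernandez and Varadarajan [FV] went on to consider
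$$
A_p(X)=\int_{\mathfrak g}e^{ip(Y)-i(X,Y)}\,d_0Y,
$$
where $\mathfrak g$ is the Lie algebra of a connected compact Lie group $G$ and $p$ is a real invariant polynomial. A priori $A_p$ is only a tempered distribution. They say that $p$ has the *Airy property* when $A_p$ is a function of moderate growth with an entire extension.

Their main result is the *restriction principle* [FV, Theorems 4.9 and 4.10]. If the restriction $p_{\mathfrak h}$ of $p$ to a Cartan subalgebra $\mathfrak h$ has the Airy property, then so has $p$, and
$$
A_p|_{\mathfrak h}=(-1)^r\,\varpi^{-1}\partial(\varpi)A_{p_{\mathfrak h}}.\tag{1}
$$
Here $\varpi$ is the product of the $r$ positive roots. (The sign $(-1)^r$ is missing in [FV]; see the Remark in §4.)

Their proof, the only one known to us, starts from the right side of (1) and builds a function on $\mathfrak g$ from it. It requires four things:

- division by $\varpi$, for functions of moderate growth and for entire functions;
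- extension of entire invariants from $\mathfrak h_{\mathbf C}$ to $\mathfrak g_{\mathbf C}$, through Chevalley's theorem;
- bounds for the derivatives transversal to $\mathfrak h$, through Schwarz's theorem on smooth invariants or an elliptic estimate;
- Harish-Chandra's Fourier transform formula, derived from his theorem on the radial parts of all invariant operators with constant coefficients [HC].

We start instead from the formula
$$
A_p(X)=c\int_G b(Pg^{-1}X)\,dg,\qquad b=(-1)^r\partial(\varpi)^2A_{p_{\mathfrak h}},\tag{2}
$$
where $P$ is the orthogonal projection on $\mathfrak h$ and $c$ is a constant. The right side is defined on all of $\mathfrak g_{\mathbf C}$ and has no denominator. It is visibly entire and of moderate growth, and the Weyl integration formula identifies it with $A_p$. The Airy property of $p$ thus needs none of the four ingredients. Formula (1) needs only the Fourier transform formula, for which we give a short complete proof using the Laplacian alone.

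The tools are classical. The average in (2) is the transpose of the Abel transform of the Cartan motion group (for this transform see [J]), and the identity behind it is the projection-slice theorem. The idea of obtaining the Fourier transform formula from the harmonic oscillator goes back to Vergne [Ve]; the heat equation proofs in [IZ] and [M] are close relatives. What we add is the observation that (2) removes the analytic difficulties from the restriction principle.

Section 2 fixes notation. Section 3 reproves and extends the other general result of [FV], the sufficient criterion of their Theorem 3.2.1. Section 4, which does not depend on Section 3, proves the restriction principle and its converse. Section 5 treats $\mathrm U(n)$, and the Appendix contains the proof of the Fourier transform formula.

## 2. Definitions and notation

Let $V$ be a euclidean space of dimension $n$, with Schwartz space $\mathcal S(V)$. The scalar product is extended bilinearly to $V_{\mathbf C}$. We put $d_0x=(2\pi)^{-n/2}dx$ and
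$$
\widehat f(x)=\int_Ve^{-i(x,y)}f(y)\,d_0y .
$$
Functions of polynomial growth are regarded as tempered distributions by means of $d_0x$, and $\langle\widehat T,f\rangle=\langle T,\widehat f\rangle$. For a polynomial $q$, the operator $\partial(q)$ is obtained by substituting $\partial_j$ for the orthonormal coordinate $x_j$. If $q$ is homogeneous of degree $k$, then
$$
\widehat{qT}=i^k\partial(q)\widehat T,\qquad \widehat{\partial_jT}=ix_j\widehat T.\tag{3}
$$

A smooth function has *moderate growth* when it and each of its derivatives is bounded by a polynomial. Let $\mathcal E(V)$ be the space of functions of moderate growth that extend to entire functions on $V_{\mathbf C}$. It is stable under differentiation and under multiplication by polynomials.

**Definition** ([FV]). *A real polynomial $p$ on $V$ is said to have the Airy property when $A_p:=\widehat{e^{ip}}$ belongs to $\mathcal E(V)$.*

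## 3. A sufficient condition for the Airy property

**Theorem 3.1.** *Let $p$ be a real polynomial on $\mathbf R^n$ of degree $m\ge3$, with leading form $p_m$. Suppose that $\nabla p_m(y)\ne0$ for all real $y\neq0$. Then $p$ has the Airy property, and for every multi-index $\beta$,*
$$
|\partial^\beta A_p(x)|\le C_\beta(1+|x|)^{(|\beta|+n)/(m-1)}\qquad(x\in\mathbf R^n).
$$

**Remark.** This contains both cases of [FV, Theorem 3.2.1], with the same exponent. In the odd case there, some directional derivative of $p_m$ is positive on the unit sphere. In the even case $p_m$ has no zero on the sphere, so neither has $\nabla p_m$, by Euler's identity. For elliptic nondegenerate $p$, sharper bounds on $A_p$ are known; see [KAY].

The following corollary answers a question raised in [FV, §3.2].

**Corollary 3.2.** *Let $m\ge3$. Among the real polynomials of degree at most $m$, all those outside a proper algebraic subset have the Airy property.*

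**Proof.** The resultant of $\partial_1p_m,\dots,\partial_np_m$ is a polynomial in the coefficients of $p_m$ which vanishes exactly when these forms have a common zero in $\mathbf C^n\setminus\{0\}$ [GKZ, Ch. 13]. It does not vanish for $y_1^m+\dots+y_n^m$. $\diamondsuit$

As in [FV], we prove the theorem by moving the integration into $\mathbf C^n$ through a distance of order $1/|x|$. We move along the gradient of $p_m$, so the parity of $m$ plays no role. The move is justified by analytic continuation from real changes of variable, a device borrowed from the theory of resonances [AC], [H].

**Proof of Theorem 3.1.** Put $v(y)=\delta(1+|y|^2)^{(1-m)/2}\nabla p_m(y)$, with $\delta>0$ so small that $|v|\le1$ and $\|Dv\|\le\frac12$ everywhere. For $t$ in the half disc $\Omega=\{|t|\le1,\ \operatorname{Im}t\ge0\}$ let
$$
\zeta_t(y)=y+tv(y),\qquad J_t(y)=\det(1+tDv(y)).
$$
Note that $|J_t|\le2^n$.

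*Step 1: a majorant.* By Taylor's formula $p(\zeta_t(y))=\sum_k a_k(y)t^k$, with real continuous $a_k$. For large $|y|$ we have $a_1=(v,\nabla p)\ge2a|y|^{m-1}$ with some $a>0$, while $a_k=O(|y|^{m-2})$ for $k\ge2$. Since $|\operatorname{Im}t^k|\le k\operatorname{Im}t$ on $\Omega$,
$$
\operatorname{Im}p(\zeta_t(y))\ge(\operatorname{Im}t)\,(a|y|^{m-1}-C)\qquad(t\in\Omega,\ y\in\mathbf R^n).\tag{4}
$$
As $m-1>1$, it follows that for $0<s\le1$ the integral
$$
B_s(z)=\int e^{ip(\zeta_{is})-i(z,\zeta_{is})}J_{is}\,d_0y
$$
converges absolutely and locally uniformly on $\mathbf C^n$. So $B_s$ is entire.

*Step 2: identification.* Let $f\in C_c^\infty(\mathbf R^n)$. Then $\widehat f$ is entire and rapidly decreasing in the tube $|\operatorname{Im}\zeta|\le1$. By (4), $|e^{ip(\zeta_t)}|\le e^C$. Hence
$$
I(t)=\int e^{ip(\zeta_t)}\,\widehat f(\zeta_t)\,J_t\,d_0y
$$
is continuous on $\Omega$ and holomorphic in its interior.

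For real $t\in[-1,1]$ the map $tv$ is a contraction, so $\zeta_t$ is a diffeomorphism of $\mathbf R^n$ with Jacobian $J_t>0$. Thus $I(t)=I(0)$ on $[-1,1]$, and by the reflection principle $I$ is constant on $\Omega$. Fubini's theorem now gives
$$
\int e^{ip}\widehat f\,d_0y=I(0)=I(is)=\int B_sf\,d_0x .
$$
So for every $s\in(0,1]$, the function $B_s$ agrees with $\widehat{e^{ip}}$ on $C_c^\infty$. In particular $B=B_s$ does not depend on $s$.

*Step 3: growth.* Given a real $x$, differentiate $B_s$ under the integral sign and then take $s=(1+|x|)^{-1}$. Since $|e^{-i(x,\zeta_{is})}|\le e$, (4) gives
$$
|\partial^\beta B(x)|\le C'\int(1+|y|)^{|\beta|}e^{-as|y|^{m-1}}dy\le C_\beta\, s^{-(|\beta|+n)/(m-1)}.
$$
Hence $B\in\mathcal E(\mathbf R^n)$. Because $C_c^\infty$ is dense in $\mathcal S$, we have $B=\widehat{e^{ip}}$ as tempered distributions. $\diamondsuit$

## 4. Restriction to a Cartan subalgebra

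**Preliminaries.** Let $G$ be a connected compact Lie group, with Haar measure $dg$ of mass $1$. Give its Lie algebra $\mathfrak g$ an invariant scalar product, and write $gX$ for $\operatorname{Ad}(g)X$. Let $\mathfrak h$ be a Cartan subalgebra, that is, a maximal abelian subalgebra. Let $P:\mathfrak g\to\mathfrak h$ be the orthogonal projection, and write $F_{\mathfrak h}$ for the restriction to $\mathfrak h$ of a function $F$. We use three textbook facts from Lie theory [DK, Ch. 3].

(a) The space $\mathfrak h^\perp$ is an orthogonal sum of planes $\mathfrak m_\alpha$, one for each of the $r$ positive roots $\alpha$, which we take to be real linear forms on $\mathfrak h$. For $H\in\mathfrak h$, the map $\operatorname{ad}H$ acts on $\mathfrak m_\alpha$ as $\alpha(H)R_\alpha$, where $R_\alpha$ is a rotation through a right angle. In particular $\dim\mathfrak g=\dim\mathfrak h+2r$.

(b) No two positive roots are proportional, and $\varpi=\prod_{\alpha>0}\alpha$ changes sign under the orthogonal reflection in each hyperplane $\alpha=0$.

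(c) (Weyl integration formula.) There is a constant $c>0$ such that, for every continuous integrable function $F$ on $\mathfrak g$,
$$
\int_{\mathfrak g}F\,d_0X=c\int_G\int_{\mathfrak h}F(gH)\,\varpi(H)^2\,d_0H\,dg .
$$

The roots in [FV] are imaginary. This multiplies $\varpi$ by a constant and leaves the operator $\varpi^{-1}\partial(\varpi)$ unchanged.

**Theorem 4.1.** *Let $p$ be a real invariant polynomial on $\mathfrak g$ such that $p_{\mathfrak h}$ has the Airy property. Then $p$ has the Airy property, and $A_p$ is given by* (2).

**Theorem 4.2.** *Under the same hypotheses,*
$$
\varpi\,(A_p)_{\mathfrak h}=(-1)^r\partial(\varpi)A_{p_{\mathfrak h}}.
$$
*Consequently $\varpi^{-1}\partial(\varpi)A_{p_{\mathfrak h}}$ has an entire extension to $\mathfrak h_{\mathbf C}$, and* (1) *holds.*

**Proof of Theorem 4.1.** Let $b$ be the Fourier transform on $\mathfrak h$ of $\varpi^2e^{ip_{\mathfrak h}}$. By (3), $b=(-1)^r\partial(\varpi)^2A_{p_{\mathfrak h}}$, which lies in $\mathcal E(\mathfrak h)$. Put
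$$
B(X)=c\int_Gb(Pg^{-1}X)\,dg .
$$
Since $G$ is compact, this integral defines an entire function on $\mathfrak g_{\mathbf C}$. The linear maps $Pg^{-1}$ have norm at most $1$, so for real $X$ and all $k\ge 0$,
$$
\|D^kB(X)\|\le c\sup_{H\in\mathfrak h,\ |H|\le|X|}\|D^kb(H)\| .
$$
Hence $B\in\mathcal E(\mathfrak g)$.

For $f\in\mathcal S(\mathfrak g)$ and $g\in G$, let
$$
f_g(H)=\int_{\mathfrak h^\perp}f(g(H+Z))\,d_0Z\qquad(H\in\mathfrak h).
$$
Then $f_g\in\mathcal S(\mathfrak h)$, and $\widehat{f_g}(H)=\int_{\mathfrak g}e^{-i(H,X)}f(gX)\,d_0X=\widehat f(gH)$. We apply (c) and the invariance of $p$, then the definition of $b$, and then Fubini's theorem:
$$
\begin{aligned}
\int_{\mathfrak g}e^{ip}\widehat f\,d_0Y
&=c\int_G\int_{\mathfrak h}\varpi^2e^{ip_{\mathfrak h}}\,\widehat{f_g}\;d_0H\,dg
=c\int_G\int_{\mathfrak h}b\,f_g\;d_0H\,dg\\
&=c\int_G\int_{\mathfrak g}b(PX)f(gX)\,d_0X\,dg
=\int_{\mathfrak g}Bf\,d_0X .
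\end{aligned}
$$
Thus $\widehat{e^{ip}}=B$. $\diamondsuit$

**Proof of Theorem 4.2.** For $0<\varepsilon\le1$, the function $F_\varepsilon(Y)=e^{ip(Y)-\varepsilon^2|Y|^2/2}$ is invariant and lies in $\mathcal S(\mathfrak g)$. By Proposition 2 of the Appendix,
$$
\varpi\,(\widehat{F_\varepsilon})_{\mathfrak h}=i^r\,\widehat{\varpi\,(F_\varepsilon)_{\mathfrak h}} .
$$
Let $\varepsilon\to0$. On the right, $\varpi\,(F_\varepsilon)_{\mathfrak h}\to\varpi e^{ip_{\mathfrak h}}$ in $\mathcal S'(\mathfrak h)$. On the left,
$$
\widehat{F_\varepsilon}(X)=\int_{\mathfrak g}A_p(X-\varepsilon Z)\,e^{-|Z|^2/2}\,d_0Z .
$$
Since $A_p$ is continuous and of polynomial growth, this tends to $A_p(X)$ at every point and is bounded by a polynomial independent of $\varepsilon$. So both sides converge in $\mathcal S'(\mathfrak h)$, and
$$
\varpi\,(A_p)_{\mathfrak h}=i^r\,\widehat{\varpi e^{ip_{\mathfrak h}}}.\tag{5}
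$$
By (3) the right side is $(-1)^r\partial(\varpi)A_{p_{\mathfrak h}}$. The required entire extension is the restriction of $(-1)^rA_p$ to $\mathfrak h_{\mathbf C}$. $\diamondsuit$

**Remark.** The factor $(-1)^r$ must be present. For $p(Y)=|Y|^2/2$ on a space of dimension $n$, the Fresnel integral gives $A_p(X)=e^{i\pi n/4}e^{-i|X|^2/2}$. For $\mathfrak{su}(2)$, with $x$ an orthonormal coordinate on $\mathfrak h$, we therefore have $A_p(x)=iA_{p_{\mathfrak h}}(x)=-x^{-1}A'_{p_{\mathfrak h}}(x)$.

The converse of Theorem 4.1, which is not in [FV], follows from the same computation.

**Corollary 4.3.** *If a real invariant polynomial $p$ has the Airy property on $\mathfrak g$, then $p_{\mathfrak h}$ has it on $\mathfrak h$.*

**Proof.** Let $\mathcal I$ be the set of polynomials $q$ on $\mathfrak h$ such that the Fourier transform of $qe^{ip_{\mathfrak h}}$ lies in $\mathcal E(\mathfrak h)$. By (3), $\mathcal I$ is an ideal. It is also stable under differentiation, by (3) and the identity
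$$
(\partial_jq)e^{ip_{\mathfrak h}}=\partial_j(qe^{ip_{\mathfrak h}})-i(\partial_jp_{\mathfrak h})\,qe^{ip_{\mathfrak h}}.
$$
The proof of (5) used only the Airy property of $p$, so $\varpi\in\mathcal I$. Some derivative of $\varpi$ of order $r$ is a nonzero constant. Hence $1\in\mathcal I$. $\diamondsuit$

## 5. Explicit formulas for the unitary group

Identify the Lie algebra of $\mathrm U(n)$ with the hermitian matrices, with $(X,Y)=\operatorname{tr}XY$, and take for $\mathfrak h$ the diagonal ones. Then
$$
\varpi=\prod_{j<k}(x_k-x_j)=\det(x_k^{\,j-1}),\qquad\partial(\varpi)=\det(\partial_k^{\,j-1}).
$$
Let $u$ be a real polynomial in one variable of degree at least $3$, and let $p(Y)=\operatorname{tr}u(Y)$. By Theorem 3.1, $u$ has the Airy property. Hence so has $p_{\mathfrak h}$, with $A_{p_{\mathfrak h}}(x)=\prod_kA_u(x_k)$. Theorems 4.1 and 4.2 show that $p$ has the Airy property and that
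$$
A_p(\operatorname{diag}(x_1,\dots,x_n))=\frac{\det\big(A_u^{(j-1)}(x_k)\big)}{\prod_{j<k}(x_j-x_k)} .
$$
Up to sign and the normalization of measures, this is the formula of [FV, §5] when $u=y^m$, and that of [K] when $u=y^3/3$.

## 6. Appendix. Fourier transforms of invariant functions (after Harish-Chandra and Vergne)

We keep the notation of §4. The two statements below are due to Harish-Chandra [HC]. They are used only for Theorem 4.2 and Corollary 4.3.

**Lemma 1.** *If $F$ is a smooth invariant function on $\mathfrak g$, then $\varpi\,(\Delta_{\mathfrak g}F)_{\mathfrak h}=\Delta_{\mathfrak h}(\varpi F_{\mathfrak h})$.*

**Proof.** We may take $F$ real, and by continuity it suffices to work at a point $H\in\mathfrak h$ with $\varpi(H)\neq0$. Let $N$ be the gradient and $S$ the Hessian of $F$ at $H$. Differentiating $\nabla F(gH)=gN$ at $g=1$ gives
$$
S[Z,H]=[Z,N]\qquad(Z\in\mathfrak g).
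$$
Taking $Z\in\mathfrak h$ shows that $N$ commutes with $\mathfrak h$. So $N\in\mathfrak h$, and $N=\nabla F_{\mathfrak h}(H)$. Taking $Z\in\mathfrak m_\alpha$ shows, by (a), that $S$ acts on $\mathfrak m_\alpha$ as the scalar $\alpha(N)/\alpha(H)$. Computing the trace of $S$, we find that at $H$
$$
\Delta_{\mathfrak g}F=\Delta_{\mathfrak h}F_{\mathfrak h}+2\sum_{\alpha>0}\frac{\alpha(N)}{\alpha(H)}
=\Delta_{\mathfrak h}F_{\mathfrak h}+\frac2\varpi(\nabla\varpi,\nabla F_{\mathfrak h}).
$$
It remains to see that $\Delta_{\mathfrak h}\varpi=0$. By (b), this polynomial changes sign under each root reflection, so it vanishes on $r$ distinct hyperplanes. Its degree is less than $r$, so it is zero. $\diamondsuit$

**The harmonic oscillator.** On a euclidean space $V$ of dimension $n$, let $L=-\Delta+|x|^2$ and
$$
E_k(V)=\{f\in\mathcal S(V):Lf=(n+2k)f\}\qquad(k=0,1,2,\dots).
$$
This is the span of the Hermite functions of total degree $k$. We use two classical facts [T, §1.1]: $L^2(V)$ is the orthogonal Hilbert sum of the $E_k(V)$, and $\widehat f=(-i)^kf$ for $f\in E_k(V)$.

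**Proposition 2.** *If $F\in\mathcal S(\mathfrak g)$ is invariant, then $\varpi\,(\widehat F)_{\mathfrak h}=i^r\,\widehat{\varpi F_{\mathfrak h}}$.*

**Proof.** Both sides are linear in $F$. By (c) and Plancherel's theorem, each has norm $c^{-1/2}\|F\|_{L^2(\mathfrak g)}$ in $L^2(\mathfrak h)$. The group $G$ acts unitarily on $L^2(\mathfrak g)$ and preserves each $E_k(\mathfrak g)$, so the components of $F$ in these spaces are invariant. It therefore suffices to treat an invariant $F\in E_k(\mathfrak g)$.

For such $F$, Lemma 1 gives
$$
L(\varpi F_{\mathfrak h})=\varpi\,(LF)_{\mathfrak h}=(\dim\mathfrak h+2r+2k)\,\varpi F_{\mathfrak h}.
$$
So $\varpi F_{\mathfrak h}\in E_{k+r}(\mathfrak h)$, and both sides equal $(-i)^k\varpi F_{\mathfrak h}$. $\diamondsuit$
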